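\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\title{Black Box Absolute Reconstruction\\ for Generic Determinants in Five or More Variables}
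\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of recovering a $d\times d$ matrix of linear forms in $n$ variables from black box access to its determinant. The known polynomial time algorithms for generic matrices need $n\geq d^2$, so that the entries are linearly independent. We give a randomized algorithm that needs no relation between $n$ and $d$.
\begin{itemize}
\item For all $n\geq 5$ and $d\geq 3$, it recovers a generic matrix in time $\mathrm{poly}(n,d)$, up to row and column operations and transposition. It succeeds on every matrix whose determinant has the smallest possible singular locus.
\item For symmetric matrices, $n\geq 4$ variables suffice.
\item On rational inputs it finds representations with complex coefficients, in polynomial time in the bit model. It also applies over large finite fields of characteristic greater than $d$.
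\end{itemize}
Koiran and Saha recognize sums of powers of linear forms by dividing a few random Hessian slices by one of them and testing the quotients for commutativity. We carry this method over to the determinant. Five random slices of the hidden matrix determine the Hessian of the determinant in all $d^2$ directions, including those that the black box cannot query. The quotients of these Hessians do not commute, and their commutators give the matrix product.
\end{abstract}

\section{Introduction}

A reconstruction algorithm receives a black box for a polynomial and must produce a circuit for it in a prescribed class. In \emph{absolute} reconstruction the circuit may use constants from the algebraic closure of the input field. The algorithm must then avoid extensions of exponential degree if it is to run in polynomial time on a Turing machine. Koiran and Saha~\cite{KS21} achieved this for the recognition of sums of powers of linearly independent linear forms.

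Linear independence is a common hypothesis in this area, and removing it is usually the main difficulty. For sums of powers and tensor decompositions there are now several algorithms that go beyond it~\cite{KMW25,Siv26,KST26}. This paper removes it for the determinant.

\subsection{Determinants of linear matrices}\label{sec:dets}

A \emph{linear matrix} is a matrix $A(x)=x_1A_1+\dots+x_nA_n$, where the \emph{slices} $A_j$ are constant $d\times d$ matrices. We are given a black box for a form $f$ of degree $d$, and we look for a linear matrix such that
\begin{equation}\label{eq:rep}
f(x_1,\dots,x_n)=\det A(x).
\end{equation}
Two linear matrices $A,B$ are \emph{equivalent} if $B=PAQ$ for constant invertible $P,Q$. At best, $f$ determines $A$ up to equivalence and transposition.

Kayal~\cite{Kay12} solved this problem over $\mathbb C$ when the $d^2$ entries of $A$ are linearly independent. Garg, Gupta, Kayal and Saha~\cite{GGKS19} treated the same case over finite fields, and over $\Q$ with output in an extension of degree at most $d$. These algorithms compute the Lie algebra of symmetries of $f$. They cover random matrices when $n\geq d^2$. The average-case reconstruction algorithms of Kayal, Nair and Saha~\cite{KNS19} for matrix products and branching programs use them as a subroutine, and are restricted to width $O(\sqrt n)$. A different special case, with slices of rank one, is solved in~\cite{ACGGRS26}.

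With fewer variables, the symmetries of the determinant are no longer symmetries of $f$. This leaves the following question.
\begin{quote}
Can a generic $d\times d$ linear matrix in $n<d^2$ variables be recovered from its determinant in time $\mathrm{poly}(n,d)$?
\end{quote}
To our knowledge no such algorithm was known for $n=d$, say, or for any constant $n\geq 4$. We answer the question positively for every $n\geq5$. Some lower bound on $n$ is needed for recovery: a smooth plane curve of degree $d\geq3$ has infinitely many inequivalent representations~\eqref{eq:rep}, and a smooth cubic surface has 72 (see~\cite{Bea00}).

\subsection{Sums of powers of linear forms}\label{sec:powers}

Our starting point is the test of~\cite{KS21} for equivalence to $x_1^d+\dots+x_n^d$. It can be summarized as follows.
\begin{enumerate}
\item Apply a random linear substitution to $f$.
\item Compute the Hessian matrices $T_1,T_2,T_3$ of the new form at three coordinate points. These are slices of the associated tensor.
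\item Check that $T_1^{-1}T_2$ and $T_1^{-1}T_3$ commute, and that the first is diagonalizable.
\end{enumerate}
Two ideas make this work. After a random substitution, a constant number of slices carries the structure of the whole tensor. Moreover, the quotients $T_1^{-1}T_k$ are multiplication operators of a hidden algebra, namely the algebra of diagonal matrices.

For the determinant the hidden algebra is the full matrix algebra. There is an obstacle, however. The Hessian of $f$ is only the restriction of the $d^2\times d^2$ Hessian of the determinant to the span of the slices $A_j$, and restriction does not commute with inversion. We must first compute the missing entries.

\subsection{Connection to singular hypersurfaces}

Matrices of corank at least two form a variety of codimension 4, along which the determinant is singular. A determinantal hypersurface in five or more variables is therefore singular. This classical fact was used for lower bounds by von zur Gathen~\cite{vzG87}, and it already distinguishes determinants from random forms. We use the singular points to recover the matrix. The algebraic input is the free resolution of the ideal of cofactors, due to Gulliksen and Neg{\aa}rd~\cite{GN72} and, for symmetric matrices, to J\'ozefiak~\cite{Joz78}.

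Reichstein and Vistoli~\cite{RV17} proved that a generic determinant in $n\geq4$ variables has finitely many representations up to equivalence. Their proof gives no algorithm. Methods for computing symmetric representations of ternary forms are studied in~\cite{PSV12}.

\subsection{Results and methods}\label{sec:results}

We call a linear matrix \emph{non-degenerate} if, on some five-dimensional subspace, the singular scheme of its determinant is finite and equal to its corank-two scheme (Definition~\ref{def:regular}). Let $d\geq3$. We prove the following.
\begin{itemize}
\item[(i)] For $n\geq5$, every non-degenerate linear matrix can be recovered from its determinant, up to equivalence and transposition, in randomized time $\mathrm{poly}(n,d)$ (Theorem~\ref{thm:main}). The output lies in an extension of degree at most $2d$. Over $\Q$ the running time is polynomial in the bit model.
\item[(ii)] A matrix with independent uniform coefficients from a finite set $S$ is non-degenerate with probability $1-O(d^5/|S|)$, for every $n\geq5$. So is every matrix with linearly independent entries. Over a finite field that contains the hidden matrix, no extension is needed (Section~\ref{sec:conseq}).
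\item[(iii)] Non-degenerate symmetric linear matrices can be recovered up to congruence for $n\geq4$, and random symmetric matrices are non-degenerate (Theorem~\ref{thm:sym}).
\end{itemize}

\textbf{Scope.} The size of the matrix is equal to the degree of $f$ throughout, as it is for a generic matrix. We do not find representations of size larger than the degree. The case $n=4$ for unstructured matrices also remains open, since the generic determinantal surface is smooth.

\textbf{Methods.} We restrict $f$ to five random variables. The resulting threefold has finitely many singular points, and the forms of degree $d-1$ that vanish on them are exactly the combinations of cofactors. This gives a space $W$ of dimension $d^2$, which is an unlabelled copy of the space of matrices. Its elements are the first derivatives of the determinant in all matrix directions.

The central step computes the second derivatives (Proposition~\ref{prop:hessian}). When a determinant is perturbed, its singular points move but do not disappear. This prescribes the values of a second derivative at the singular points. Since a second derivative has degree $d-2$, and no nonzero form of that degree vanishes at all these points, the values determine it.

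We can then form quotients of Hessians as in Section~\ref{sec:powers}. They yield the product $yy'+y'y$ on $W$, and their commutators yield $yy'-y'y$ up to sign. The passage from the Hessian of $\log\det$ to the Jordan product is classical (see~\cite{FK94}), and a reduction from determinant equivalence to the splitting of a matrix algebra appears in~\cite{GGKS19}. Our contribution is to obtain this structure from a restriction to five variables. The singular points are never computed: all steps but the last use only linear algebra over the input field.

\subsection{Organization of the paper}

Section~\ref{sec:main} presents the algorithm and proves it correct. Section~\ref{sec:sym} treats symmetric matrices. Section~\ref{sec:conseq} derives the consequences for random matrices, uniqueness and finite fields. The running time is analyzed in Appendix~\ref{app:complexity}.

\subsection{Notations}

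We fix $d\geq3$ and a field $\K$ of characteristic $0$ or greater than $d$, with algebraic closure $\Kb$. We assume $|\K|>d^2$ and fix a subset $\Gamma\subseteq\K$ of size $d^2+1$. A nonzero polynomial of degree at most $d^2$ cannot vanish on a whole grid $\Gamma^m$. Random choices are uniform and independent in a finite set $S\subseteq\K$. We use the Schwartz--Zippel lemma~\cite{Sch80,Zip79}: a nonzero polynomial of degree $e$ vanishes at a random point with probability at most $e/|S|$.

There are two settings, which we treat together as far as possible:
\[
\text{general: }\ \cM=M_d(\Kb),\ m=5;\qquad\qquad
\text{symmetric: }\ \cM=\Sym_d(\Kb),\ m=4.
\]
The slices of our linear matrices belong to $\cM$, and $n\geq m$. We put
\[
\cR=\Kb[z_1,\dots,z_m],\qquad t=md,\qquad N=\dim\cR_t,\qquad \Delta=2dN=O(d^5),
\]
where a subscript denotes a homogeneous component. We write $\partial_i=\partial/\partial z_i$, and $\partial_u=\sum_iu_i\partial_i$ for a constant vector $u$. A homogeneous ideal $J$ defines a subscheme $V(J)$ of $\PP^{m-1}$. Its saturation $J^{\rm sat}$ consists of the $g$ such that $z_k^eg\in J$ for all $k$ and some $e$. Two ideals define the same subscheme exactly when they have the same saturation.

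For a linear matrix $C(z)=\sum_{i=1}^mz_iC_i$ with determinant $h$, we denote by $I$ the ideal generated by its minors of size $d-1$, and by $J$ the ideal $(\partial_1h,\dots,\partial_mh)$. For a matrix $M$ over $\cR$ we set
\[
g_M=\tr(\adj(C)\,M)\in I .
\]
Since $\partial_ih=g_{C_i}$, we have $J\subseteq I$.

\begin{definition}\label{def:regular}
A linear matrix $C$ in $m$ variables is \emph{regular} if $V(J)$ is finite and $V(J)=V(I)$ as schemes. A linear matrix $A$ in $n$ variables is \emph{non-degenerate} if $A(Rz)$ is regular for some $n\times m$ matrix $R$ over $\Kb$.
\end{definition}

\section{Reconstruction of determinants}\label{sec:main}

\subsection{The algorithm}

Algorithm~\ref{alg:main} is stated for the general setting. It rejects whenever an object that it needs does not exist or a matrix that it inverts is singular.

\begin{algo}\label{alg:main}
\textbf{Input:} a black box for a form $f\in\K[x_1,\dots,x_n]$ of degree $d$.
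\begin{enumerate}
\item Pick a random $n\times m$ matrix $R$. Interpolate $h(z)=f(Rz)$ and $f_j(z)=\frac{\partial f}{\partial x_j}(Rz)$ for $j=1,\dots,n$. Let $J=(\partial_1h,\dots,\partial_mh)$.
\item Compute a basis of $W=\{g\in\K[z]_{d-1}: z_k^tg\in J\text{ for all }k\}$. Check that $W$ has dimension $\dim\cM$ and contains the $f_j$.
\item For each basis element $g$ and each $k$, write $z_k^tg=\sum_i\theta_{k,i}\,\partial_ih$ with $\theta_{k,i}\in\K[z]_t$. For each basis element $g'$, find $\sigma(g,g')\in\K[z]_{d-2}$ such that
\begin{equation}\label{eq:sigma}
z_k^t\,\sigma(g,g')-\sum_i\theta_{k,i}\,\partial_ig'\in J\qquad(k=1,\dots,m).
\end{equation}
For a point $u$ with $h(u)\neq0$, let $T_u$ be the matrix with entries
\[
\frac{g(u)g'(u)-h(u)\,\sigma(g,g')(u)}{h(u)^2}.
\]
\item Choose $p\in\Gamma^m$ with $h(p)\neq0$. For each $u\in\Gamma^m$ with $h(u)h(u+p)\neq0$, compute the operator on $W$
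\[
O_u=T_p^{-1}T_u\,\bigl(T_{u+p}^{-1}T_p-T_u^{-1}T_p-\Id\bigr).
\]
For $y\in W$, let $\cJ_y$ be the unique operator in the span of the $O_u$ that sends $\partial_ph$ to $2y$. Write $y\circ y'=\cJ_y(y')$.
\item Choose $q\in\Gamma^m$ such that $\chi(X)=h(q-Xp)$ has $d$ distinct roots. Set $a=\partial_qh\in W$.
\item Let $\cD$ be the span of the commutators $[\cJ_y,\cJ_{y'}]$. Find a nonzero linear map $\kappa:W\to\cD$ such that $\kappa(Dy)=[D,\kappa(y)]$ for all $D\in\cD$ and $y\in W$. Find $c\in\K\setminus\{0\}$ such that $\kappa(a)^2=c\,(\cJ_{a\circ a}-\cJ_a^2)$.
\item Adjoin a root $\mu$ of $\chi$ and a square root $\gamma$ of $c$. Put $\Lambda^{\pm}_y=\frac12(\cJ_y\pm\kappa(y)/\gamma)$ and $Y=\ker(\Lambda_a^--\mu\Id)$. Check that $\dim Y=d$. Let $B_j$ be the matrix of $\Lambda^+_{f_j}$ in a fixed basis of $Y$, with its first row multiplied by $h(p)$.
\item Let $B(x)=\sum_jx_jB_j$. If $\det B$ and $f$ agree at a new random point, output $B$. Otherwise reject.
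\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Let $n\geq5$. Suppose that $f=\det A$ for a non-degenerate linear matrix $A$ over $\Kb$. Then, with probability at least $1-\Delta/|S|$, Algorithm~\ref{alg:main} outputs a matrix $B$ with $\det B=f$. This matrix is equivalent to $A$ or to $A^T$, and is defined over an extension of $\K$ of degree at most $2d$.

For an arbitrary form $f$ of degree $d$, the algorithm outputs a matrix with $\det B\neq f$ with probability at most $d/|S|$.
\end{theorem}

Section~\ref{sec:regular} shows that the restriction in step~1 is regular with high probability. Sections~\ref{sec:hessian} and~\ref{sec:jordan} analyze steps 2--5. These three sections apply to both settings. Section~\ref{sec:comm} deals with steps 6 and~7, and Section~\ref{sec:end} completes the proof.

\subsection{Characterization of regular matrices}\label{sec:regular}

We quote the following result from~\cite{GN72} in the general setting (see also~\cite[Section 2.D]{BV88}) and from~\cite{Joz78} in the symmetric setting.

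\begin{theorem}\label{thm:GN}
Let $C$ be a linear matrix in $m$ variables such that $V(I)$ is finite, that is, $I$ has codimension at least $m-1$. Then $\cR/I$ has the graded free resolution
\[
0\to\cR(-2d)\to\cR(-d-1)^{d^2}\to\cR(-d)^{2d^2-2}\to\cR(-d+1)^{d^2}\to\cR
\]
in the general setting, and
\[
0\to\cR(-d-1)^{\binom d2}\to\cR(-d)^{d^2-1}\to\cR(-d+1)^{\binom{d+1}2}\to\cR
\]
in the symmetric setting. The rightmost map is $M\mapsto g_M$ on $\cM\otimes\cR$. Every element of its kernel has the form $XC+CX'$, for matrices $X,X'$ over $\cR$.
\end{theorem}

\begin{corollary}\label{cor:GN}
If $V(I)$ is finite, then:
\begin{enumerate}
\item[(a)] $I=I^{\rm sat}$;
\item[(b)] $I_{d-2}=0$, and $M\mapsto g_M$ is an isomorphism from $\cM$ to $I_{d-1}$;
\item[(c)] the length $\delta$ of $V(I)$ depends only on $d$ and on the setting.
\end{enumerate}
\end{corollary}
\begin{proof}
The resolution has length $m-1$. By the Auslander--Buchsbaum formula $\cR/I$ has positive depth, which is (a). The generators have degree $d-1$ and the relations have degree $d$, which gives (b). The resolution determines the Hilbert polynomial, which gives (c).
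\end{proof}

The values are $\delta=d^2(d^2-1)/12$ and $\delta=\binom{d+1}3$ respectively. Since $V(I)\subseteq V(J)$, the matrix $C$ is regular if and only if $V(J)$ is finite of length at most $\delta$. Regularity is thus a property of $h$ alone: its singular scheme is as small as that of a determinant can be.

The next bound is standard (see~\cite{Laz83}). We include the short proof.

\begin{lemma}\label{lem:degree}
Suppose that $V(J)$ is finite and $e>m(d-2)$. Then $(\cR/J)_e\to H^0(\mathcal O_{V(J)}(e))$ is bijective. In particular $J_e=J^{\rm sat}_e$, and $\dim(\cR/J)_e$ is the length of $V(J)$.
\end{lemma}
\begin{proof}
The kernel and cokernel are the degree $e$ parts of the local cohomology modules $H^0_{\mathfrak m}(\cR/J)$ and $H^1_{\mathfrak m}(\cR/J)$, where $\mathfrak m=(z_1,\dots,z_m)$. Let $K_\bullet$ be the Koszul complex of $\partial_1h,\dots,\partial_mh$. Its homology is killed by $J$, so it has dimension at most one and has local cohomology in degrees 0 and 1 only. The free modules $K_i$ have local cohomology in degree $m$ only. Both spectral sequences for the local cohomology of $K_\bullet$ therefore degenerate at the second page. They exhibit $H^0_{\mathfrak m}(\cR/J)$ and $H^1_{\mathfrak m}(\cR/J)$ as subquotients of $H^m_{\mathfrak m}(K_m)$ and $H^m_{\mathfrak m}(K_{m-1})$. These vanish in degrees greater than $m(d-1)-m$.
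\end{proof}

\begin{lemma}\label{lem:open}
Let $C^0$ be regular. There is a polynomial $\Phi$ on $\cM^m$, of degree at most $\Delta$, such that $\Phi(C^0)\neq0$ and every $C$ with $\Phi(C)\neq0$ is regular.
\end{lemma}
\begin{proof}
Choose a linear form $\ell$ that vanishes at no point of the finite scheme $V(J)$ attached to $C^0$. Consider the conditions
\[
J_t+\ell\,\cR_{t-1}=\cR_t,\qquad\qquad \dim J_t\geq N-\delta .
\]
Both hold for $C^0$, by Lemma~\ref{lem:degree} in degrees $t-1$ and $t$.

Suppose that they hold for some $C$. The first shows that $V(J)$ misses a hyperplane, so it is finite. By Lemma~\ref{lem:degree} the second then shows that its length is at most $\delta$. Hence $C$ is regular.

Each condition is a lower bound on the rank of a matrix with $N$ rows, whose entries have degree at most $d$ in the slices of $C$. For each of the two matrices, take a minor of the required size that is nonzero at $C^0$. Let $\Phi$ be the product of these two minors.
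\end{proof}

\begin{lemma}\label{lem:exists}
Regular matrices exist.
\end{lemma}
\begin{proof}
The matrices of corank exactly $k$ form a smooth subvariety $Z_k$ of $\PP(\cM)$. Its codimension is $k^2$ in the general setting and $\binom{k+1}2$ in the symmetric setting. By Bertini's theorem for hyperplane sections, which holds in every characteristic, a general linear subspace $\PP^{m-1}$ meets $Z_1$ and $Z_2$ transversally and misses all $Z_k$ with $k\geq3$. Let $C$ parametrize such a subspace.

A point where $h\neq0$ lies outside $V(J)$ by Euler's identity. A point of corank one lies outside $V(J)$ by transversality. Neither kind of point lies in $V(I)$.

The remaining points have corank two and are finite in number. Near such a point, let $E$ be the $2\times2$ Schur complement of an invertible block of size $d-2$. In the symmetric setting we take a principal block, so that $E$ is symmetric. By transversality, the $m-1$ free entries of $E$ are local coordinates. They generate $I$ locally, and $h$ is a unit times $\det E$. So $h$ has an ordinary double point, and both $I$ and $J$ are locally equal to the maximal ideal.
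\end{proof}

\begin{proposition}\label{prop:random}
If $A$ is non-degenerate and $R$ is random, then $A(Rz)$ is regular with probability at least $1-\Delta/|S|$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:open} to a regular restriction $C^0=A(R^0z)$. The slices of $A(Rz)$ are linear in $R$. Hence $\Phi(A(Rz))$ is a nonzero polynomial in $R$ of degree at most $\Delta$, and the Schwartz--Zippel lemma applies.
\end{proof}

\subsection{Recovering the full Hessian}\label{sec:hessian}

Until the end of Section~\ref{sec:comm} we assume that $f=\det A$ and that $C(z)=A(Rz)$ is regular. Thus $h=\det C$ and $J^{\rm sat}=I$. Linear algebra commutes with field extensions, so we analyze the algorithm over $\Kb$ and keep the same names for the extended spaces.

\begin{lemma}\label{lem:W}
The space $W$ of step~2 is $I_{d-1}=\{g_M:M\in\cM\}$. Moreover $f_j=g_{A_j}$ and $\partial_uh=g_{C(u)}$.
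\end{lemma}
\begin{proof}
If $g\in W$ then $g\in J^{\rm sat}=I$. Conversely, if $g\in I_{d-1}$ then $z_k^tg\in I_{t+d-1}=J_{t+d-1}$ by Lemma~\ref{lem:degree}. The description of $I_{d-1}$ is Corollary~\ref{cor:GN}(b). The last two formulas follow from Jacobi's formula for the derivative of a determinant.
\end{proof}

For matrices $M,M'$ over $\cR$, consider the second derivative
\begin{align}
H(M,M')&=\frac{\partial^2}{\partial s\,\partial s'}\det(C+sM+s'M')\Big|_{s=s'=0}\notag\\
&=h\cdot\bigl(\tr(C^{-1}M)\tr(C^{-1}M')-\tr(C^{-1}MC^{-1}M')\bigr).\label{eq:H}
\end{align}
It is $\cR$-bilinear. For constant $M,M'$ it is a form of degree $d-2$. The black box gives direct access to it only when $M$ and $M'$ lie in the span of the slices of $A$. The next proposition computes it on all of $\cM$.

\begin{proposition}\label{prop:hessian}
Let $M,M'\in\cM$, $g=g_M$ and $g'=g_{M'}$. For any choice of the $\theta_{k,i}$ in step~3, the system~\eqref{eq:sigma} has the unique solution $\sigma(g,g')=H(M,M')$.
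\end{proposition}
\begin{proof}
Fix $k$ and put $Z=z_k^tM-\sum_i\theta_{k,i}C_i\in\cM\otimes\cR$. Then
\[
g_Z=z_k^tg-\sum_i\theta_{k,i}\,\partial_ih=0 .
\]
By Theorem~\ref{thm:GN} we can write $Z=XC+CX'$. Substituting in~\eqref{eq:H} and using the cyclic invariance of the trace, we get
\[
H(Z,M')=(\tr X+\tr X')\,g_{M'}-g_{XM'+M'X'}\ \in I .
\]
On the other hand $H(C_i,M')=\partial_ig_{M'}$, because $M'$ is constant. By bilinearity,
\[
H(Z,M')=z_k^tH(M,M')-\sum_i\theta_{k,i}\,\partial_ig' .
\]
The right side has degree $t+d-2$, and $I$ and $J$ agree in this degree by Lemma~\ref{lem:degree}. Hence $H(M,M')$ solves~\eqref{eq:sigma}.

If $\tau$ is the difference of two solutions, then $z_k^t\tau\in J$ for all $k$. So $\tau\in I_{d-2}$, and $\tau=0$ by Corollary~\ref{cor:GN}(b).
\end{proof}

Since $g_M=h\cdot\tr(C^{-1}M)$, it follows from~\eqref{eq:H} that $T_u$ is the matrix of the bilinear form
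\begin{equation}\label{eq:T}
(g_M,g_{M'})\longmapsto\tr\bigl(C(u)^{-1}M\,C(u)^{-1}M'\bigr).
\end{equation}
Up to sign, this is the Hessian of $\log\det$ on $\cM$ at the point $C(u)$.

\subsection{Quotients of Hessians}\label{sec:jordan}

The point $p$ of step~4 exists because $h\neq0$. Let $G=C(p)$ and $\cA=G^{-1}\cM$. For the analysis, we identify $W$ with $\cA$ through
\begin{equation}\label{eq:ident}
g_M\longleftrightarrow G^{-1}M .
\end{equation}
The algorithm does not know this identification. Under it, $\partial_ph$ is the identity matrix, $\partial_uh$ is $a_u:=G^{-1}C(u)$, and $f_j$ is $G^{-1}A_j$.

In the general setting $\cA=M_d(\Kb)$. In the symmetric setting $\cA$ is the space of matrices that are self-adjoint for $G$. In both cases $\cA$ is closed under $(y,y')\mapsto yy'+y'y$, under $(y,y')\mapsto yy'y$, and under inverses. By~\eqref{eq:T}, $T_p$ represents the form $\tr(yy')$, which is nondegenerate on $\cA$.

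\begin{lemma}\label{lem:jordan}
The operators $\cJ_y$ of step~4 are well defined, and $\cJ_y(y')=yy'+y'y$.
\end{lemma}
\begin{proof}
By~\eqref{eq:T}, $T_u$ represents the form $\tr(y\,a_u^{-1}y'a_u^{-1})$. Hence $T_u$ is invertible, and
\[
T_p^{-1}T_u:\ y\mapsto a_u^{-1}y\,a_u^{-1},\qquad\qquad T_u^{-1}T_p:\ y\mapsto a_uy\,a_u .
\]
Since $a_{u+p}=a_u+1$, the operator $T_{u+p}^{-1}T_p-T_u^{-1}T_p-\Id$ sends $y$ to $a_uy+ya_u$. Therefore
\[
O_u(y)=a_u^{-1}y+y\,a_u^{-1}.
\]
We claim that the matrices $a_u^{-1}$ occurring in step~4 span $\cA$. Suppose that $y=G^{-1}M$ is orthogonal to all of them for the trace form. We have $\tr(a_u^{-1}y)=g_M(u)/h(u)$. So the polynomial $g_M(z)h(z)h(z+p)$ vanishes on all of $\Gamma^m$. Its degree is at most $3d-1\leq d^2$, so it is zero. Thus $g_M=0$, and $M=0$ by Corollary~\ref{cor:GN}(b). This proves the claim.

The span of the $O_u$ therefore consists of the operators $y'\mapsto yy'+y'y$ with $y\in\cA$. Such an operator sends the identity to $2y$.
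\end{proof}

\begin{lemma}\label{lem:q}
The point $q$ of step~5 exists. The eigenvalues of $a=a_q$ are the $d$ distinct roots of $\chi$.
\end{lemma}
\begin{proof}
The form $h$ is squarefree, since a repeated factor would put a hypersurface inside $V(J)$. Take coordinates in which $p$ is the first basis vector. Then $h$ has degree $d$ in the first variable, with a constant leading coefficient. By Gauss's lemma and the assumption on the characteristic, it is separable in that variable. So the discriminant of $h(q-Xp)$ is a nonzero polynomial in $q$. Its degree is $d(d-1)$, hence it is nonzero at some point of $\Gamma^m$. Finally, $\chi(X)=h(p)\det(a_q-X)$.
\end{proof}

\subsection{Using the failure of commutativity}\label{sec:comm}

We now assume the general setting. Let $\lambda_y$ and $\rho_y$ denote left and right multiplication by $y$ on $M_d(\Kb)$. Thus $\cJ_y=\lambda_y+\rho_y$ and $\ad y=\lambda_y-\rho_y$.

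\begin{lemma}\label{lem:kappa}
Step~6 succeeds. Either $(\Lambda_y^+,\Lambda^-_y)=(\lambda_y,\rho_y)$ for all $y$, or $(\Lambda_y^+,\Lambda^-_y)=(\rho_y,\lambda_y)$ for all $y$.
\end{lemma}
\begin{proof}
Left and right multiplications commute with each other, so $[\cJ_y,\cJ_{y'}]=\ad[y,y']$. Hence $\cD=\ad(\mathfrak{sl}_d)$. As the characteristic does not divide $d$, the Lie algebra $\mathfrak{sl}_d$ is simple and $M_d(\Kb)=\Kb\cdot1\oplus\mathfrak{sl}_d$.

The equations for $\kappa$ say that it is a homomorphism of $\mathfrak{sl}_d$-modules from $M_d(\Kb)$ to $\cD\cong\mathfrak{sl}_d$. By Schur's lemma the solutions form the line spanned by $y\mapsto\ad y$. The equations have coefficients in $\K$, so there is a nonzero solution over $\K$. It equals $\gamma_0\ad$ for some nonzero $\gamma_0\in\Kb$.

Since $a\circ a=2a^2$, we have
\[
\cJ_{a\circ a}-\cJ_a^2=2\lambda_a^2+2\rho_a^2-(\lambda_a+\rho_a)^2=(\ad a)^2 .
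\]
This operator is nonzero because $a$ has distinct eigenvalues. So $c$ exists, lies in $\K$, and equals $\gamma_0^2$. Therefore $\kappa/\gamma=\pm\ad$.
\end{proof}

\begin{proposition}\label{prop:output}
The matrix $B$ of step~8 satisfies $\det B=f$, and is equivalent to $A$ or to $A^T$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:q}, $\mu$ is a simple eigenvalue of $a$. In the first case of Lemma~\ref{lem:kappa},
\[
Y=\{y:ya=\mu y\}=\{v\,\eta^T:v\in\Kb^d\},
\]
where $\eta^T$ is a left eigenvector of $a$. This space has dimension $d$, and $\lambda_y$ acts on it by $v\mapsto yv$. In the second case $Y=\{\varepsilon\,v^T:v\in\Kb^d\}$ for a right eigenvector $\varepsilon$, and $\rho_y$ acts on it by $v\mapsto y^Tv$.

Recall that $f_j$ corresponds to $G^{-1}A_j$. Before its first row is scaled, $B(x)$ is thus conjugate by a constant matrix to $G^{-1}A(x)$ or to its transpose. Its determinant is then $f(x)/h(p)$, and the scaling makes it $f(x)$.
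\end{proof}

\subsection{Analysis for positive and negative inputs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\det A$ with $A$ non-degenerate. By Proposition~\ref{prop:random}, $A(Rz)$ is regular with probability at least $1-\Delta/|S|$. In that event no step rejects, and Proposition~\ref{prop:output} describes the output. Steps 1--6 take place over $\K$, and $[\K(\mu,\gamma):\K]\leq2d$.

Now let $f$ be arbitrary. If step~8 is reached with $\det B\neq f$, the difference is a nonzero form of degree $d$. It vanishes at the new random point with probability at most $d/|S|$.
\end{proof}

\section{Symmetric determinants}\label{sec:sym}

In the symmetric setting four variables suffice. The matrix can now be read from the product $\circ$ alone, so only the end of the algorithm changes.

\begin{algo}\label{alg:sym}
Run steps 1--5 of Algorithm~\ref{alg:main} with $m=4$, and continue as follows.
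\begin{enumerate}
\item[6.] Adjoin a root $\mu$ of $\chi$. Compute $e=\pi(a)$, where $\pi(X)=\chi(X)/\bigl((X-\mu)\chi'(\mu)\bigr)$. Powers are computed by $a^0=\partial_ph$ and $a^{k+1}=\frac12\,a\circ a^k$. Let $Y$ be the image of $\cJ_e$, and check that $\dim Y=d$.
\item[7.] In a fixed basis of $Y$, let $B_j$ be the symmetric matrix of the quadratic form
\[
y\longmapsto \bigl\langle f_j,\ \tfrac12\,y\circ(y\circ e)-\tfrac14\,(y\circ y)\circ e\bigr\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ is the bilinear form with matrix $T_p$. Let $B(x)=\sum_jx_jB_j$. Divide the first row and the first column of $B$ by a square root of $\det B(Rp)/h(p)$.
\item[8.] Test $B$ as in step~8 of Algorithm~\ref{alg:main}.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:sym}
Let $n\geq4$. Suppose that $f=\det A$ for a symmetric linear matrix $A$ over $\Kb$ that is non-degenerate in the symmetric setting. With probability at least $1-\Delta/|S|$, Algorithm~\ref{alg:sym} outputs $B=E^TAE$ with $E$ constant and $\det B=f$. The matrix $B$ is defined over an extension of degree at most $2d$. On any input, the algorithm outputs a matrix with $\det B\neq f$ with probability at most $d/|S|$.
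\end{theorem}
\begin{proof}
The last claim is proved as before. By Proposition~\ref{prop:random} we may assume that $A(Rz)$ is regular, and we use the identification~\eqref{eq:ident}.

By Lemmas~\ref{lem:jordan} and~\ref{lem:q}, $e\in\cA$ is the spectral projector of $a$ for a simple eigenvalue. The matrix $Ge$ is symmetric of rank one, so $e=\varepsilon\varepsilon^TG$ for some vector $\varepsilon$. From $e^2=e$ we get $\varepsilon^TG\varepsilon=1$.

Put $\iota(v)=(\varepsilon v^T+v\varepsilon^T)G\in\cA$. Every $y\in\cA$ satisfies $Gy=y^TG$, so $e\circ y=\iota(y\varepsilon)$. Moreover
\[
\iota(v)\,\varepsilon=v+(v^TG\varepsilon)\,\varepsilon .
\]
The right side is an invertible linear function of $v$, with eigenvalues 1 and 2. It follows that $Y$ is the image of $\iota$, and that $y\mapsto y\varepsilon$ is an isomorphism from $Y$ to $\Kb^d$.

Expanding the products gives
\[
\tfrac12\,y\circ(y\circ e)-\tfrac14\,(y\circ y)\circ e=yey=(y\varepsilon)(y\varepsilon)^TG .
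\]
The quadratic form of step~7 is therefore
\[
y\longmapsto\tr\bigl(G^{-1}A_j\,(y\varepsilon)(y\varepsilon)^TG\bigr)=(y\varepsilon)^TA_j\,(y\varepsilon).
\]
Before the final scaling we thus have $B=E_0^TAE_0$, where $E_0$ is the matrix of $y\mapsto y\varepsilon$. So $\det B=(\det E_0)^2f$, and the scaling removes this constant. We have adjoined one root of $\chi$ and one square root.
\end{proof}

\section{Random matrices, uniqueness and finite fields}\label{sec:conseq}

\begin{corollary}\label{cor:avg}
Let $d\geq3$ and $n\geq5$. Choose the coefficients of a $d\times d$ linear matrix $A$ at random in $S$. Given a black box for $\det A$, Algorithm~\ref{alg:main} recovers $A$ up to equivalence and transposition with probability at least $1-2\Delta/|S|$. For a random symmetric matrix and $n\geq4$, Algorithm~\ref{alg:sym} recovers $A$ up to congruence with the same probability.
\end{corollary}
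\begin{proof}
Lemmas~\ref{lem:exists} and~\ref{lem:open} give a nonzero polynomial $\Phi$ of degree at most $\Delta$ whose nonvanishing implies regularity. So the first $m$ slices of $A$ form a regular matrix with probability at least $1-\Delta/|S|$. In that case $A$ is non-degenerate, and Theorem~\ref{thm:main} or~\ref{thm:sym} applies.
\end{proof}

If the slices of $A$ span $\cM$, every linear matrix in $m$ variables is a restriction of $A$, and $A$ is non-degenerate by Lemma~\ref{lem:exists}. Theorem~\ref{thm:main} thus covers the case of linearly independent entries.

Matrices of affine forms need one variable less. Indeed, interpolating $s\mapsto f(sx)$ gives the homogeneous components of $f$ at $x$. This provides a black box for $\det(x_0A_0+\dots+x_nA_n)$.

The analysis also shows that the answer is unique. We record this for completeness.

\begin{corollary}
In the general setting, let $A$ be non-degenerate and let $A'$ be any $d\times d$ linear matrix with $\det A'=\det A$. Then $A'$ is equivalent to $A$ or to $A^T$.
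\end{corollary}
\begin{proof}
Work over $\Kb$ and fix $R$ such that $A(Rz)$ is regular. Regularity depends only on the determinant, so $A'(Rz)$ is regular too. Run Algorithm~\ref{alg:main} with this $R$. Proposition~\ref{prop:output} applies to its output with respect to both $A$ and $A'$.
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:main}, suppose that $\K$ is finite and that $A$ is defined over $\K$. Then $B$ can be found over $\K$, in randomized time $\mathrm{poly}(n,d,\log|\K|)$.
\end{corollary}
\begin{proof}
The identification~\eqref{eq:ident} is now defined over $\K$. Hence $\gamma_0\in\K$ in the proof of Lemma~\ref{lem:kappa}, and so $\gamma\in\K$. The product $(y,y')\mapsto\Lambda^+_y(y')$ makes $W$ an algebra isomorphic to $M_d(\K)$, with known structure constants.

R\'onyai's randomized polynomial time algorithm~\cite{Ron90} finds an explicit isomorphism $\varphi:W\to M_d(\K)$ for such an algebra. By the Skolem--Noether theorem, $\sum_jx_j\varphi(f_j)$ is conjugate to $G^{-1}A(x)$ or to its transpose. It remains to multiply the first row by $h(p)$.
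\end{proof}

\appendix
\section{Complexity analysis}\label{app:complexity}

\subsection{Black box calls and arithmetic operations}

\begin{proposition}
Algorithms~\ref{alg:main} and~\ref{alg:sym} make $O(nd^6)$ calls to the black box. Apart from adjoining two algebraic numbers, they perform $\mathrm{poly}(n,d)$ arithmetic operations and equality tests.
\end{proposition}
\begin{proof}
We go through the steps.
\begin{enumerate}
\item The form $h$ is interpolated from $(d+1)^m$ values. The form $f_j$ is the coefficient of $s$ in $f(Rz+se_j)$, where $e_j$ is the $j$-th basis vector. It is interpolated from $(d+1)^{m+1}$ values.
\item Steps 2 and 3 involve forms of degree $O(d)$ in at most five variables. Membership in a given component of $J$ is a linear condition on $O(d^4)$ coefficients. There are $O(d^4)$ pairs $(g,g')$.
\item Steps 4 and 5 run over a grid of $O(d^{10})$ points. At each point they handle matrices of size at most $d^2$, or a univariate polynomial of degree $d$.
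\item Step~6 of Algorithm~\ref{alg:main} is a linear system for a map from $W$ to $\cD\subseteq\mathrm{End}(W)$. It suffices to impose the equations on bases of $W$ and $\cD$.
\item The remaining steps consist of $\mathrm{poly}(n,d)$ operations in an extension of degree at most $2d$, and one more call to the black box.\qedhere
\end{enumerate}
\end{proof}

\subsection{The bit model}

Over a finite field, the two algebraic numbers are adjoined by randomized univariate factorization.

Over $\Q$, take $\Gamma=\{0,\dots,d^2\}$ and $S=\{1,\dots,3\Delta\}$. All queries then have coordinates of $O(\log d)$ bits. Let $b$ bound the bit size of the answers. If $f$ has integer coefficients, $b$ is polynomial in $n$, $d$ and their maximal bit size.

Each algorithm has a constant number of stages. A stage solves linear systems, or forms sums, products and inverses of polynomially many matrices obtained from earlier stages. The bit sizes therefore remain polynomial in $n$, $d$ and $b$. To adjoin $\mu$ we factor $\chi$ over $\Q$, and to adjoin the square root we factor a quadratic polynomial over $\Q(\mu)$. Both tasks take polynomial time~\cite{LLL82,Lan85}, as does linear algebra over the resulting field of degree at most $2d$. The total running time is $\mathrm{poly}(n,d,b)$.

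\end{document}
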